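\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thme}{Theorem}
\renewcommand{\thethme}{\Alph{thme}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mk}{\mathbb{M}_k}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vph}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Hsa}{H_{\mathrm{sa}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Haagerup approximation property]
{Short proofs of two theorems on the Haagerup approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Okayasu and Tomatsu's characterization of the Haagerup approximation property by completely positive maps, and of their theorem that this property passes to the range of a norm one projection. Both proofs use only convexity and basic facts about the standard form.
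\end{abstract}

\maketitle

\section{Introduction}

The Haagerup approximation property (HAP) goes back to U. Haagerup's work on free groups \cite{Ha2}. M. Choda \cite{Ch} expressed it in terms of the group von Neumann algebra, and P. Jolissaint \cite{Jo} studied it for finite von Neumann algebras. It was extended to all von Neumann algebras by M. Caspers and A. Skalski \cite{CS1} and, independently, by R. Okayasu and R. Tomatsu \cite{OT1}. The definition in \cite{OT1} asks that the identity operator of the standard Hilbert space be a strong limit of compact, contractive, completely positive operators.

That paper has two main theorems. The first one passes from operators on the Hilbert space to maps on the algebra (Theorem \ref{thm:A} below).

\begin{thme}
Let $\vph$ be a faithful normal state on a von Neumann algebra $M$. Then $M$ has the HAP if and only if there is a net of normal contractive completely positive maps $\Phi_n$ on $M$ such that
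\begin{itemize}
\item[(a)] $\Phi_n(x)\to x$ ultraweakly for every $x\in M$;
\item[(b)] each map $\Delta_\vph^{1/4}x\xi_\vph\mapsto\Delta_\vph^{1/4}\Phi_n(x)\xi_\vph$ extends to a compact contraction $T_n$.
\end{itemize}
The maps $\Phi_n$ can be chosen unital and $\vph$-preserving, with $T_n=T_n^*$.
\end{thme}

The last sentence is not in \cite{OT1}. For separable preduals it is due to Caspers and Skalski \cite{CS2}, who use crossed products; see also \cite{OT2}.

The difficulty is that a completely positive operator $S$ near the identity need not satisfy $S\xi_\vph\leq\xi_\vph$ or $S^*\xi_\vph\leq\xi_\vph$. Following A. M. Torpe \cite{To}, the proof in \cite{OT1} moves to the modular structure of a vector near $S\xi_\vph$, and then repairs the two inequalities one after the other by perturbing maps on $M$. It needs Araki's continuity theorem for modular operators, Woronowicz's theorem on self-polar forms, and two applications of Sakai's quadratic Radon--Nikodym theorem.

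We use none of these, and make a single correction on the Hilbert space. Assume $S=S^*$, and take a vector $\zeta$ near $\xi_\vph$ which dominates both $\xi_\vph$ and $S\xi_\vph$. A separation argument gives a \emph{self-adjoint} completely positive $V$ near the identity with $V\zeta=\xi_\vph$. Then
\[
VSV\xi_\vph\leq VS\xi_\vph\leq V\zeta=\xi_\vph .
\]
As $VSV$ is self-adjoint, this is both inequalities at once, and it also forces contractivity. In particular, no bound on $\|S\|$ has to be assumed.

The second main theorem of \cite{OT1} is the following (Theorem \ref{thm:B} below).

\begin{thme}
If $M$ has the HAP and a von Neumann subalgebra $N\subset M$ is the range of a norm one projection, not necessarily normal, then $N$ has the HAP.
\end{thme}

The original proof reduces this to semifinite algebras by crossed products and Takesaki duality, and then uses an operator valued weight and a lemma of Connes. Another route combines the bimodule characterization of the HAP in \cite{OOT}, whose proof passes through the core, with the weak containment theorem of J. Bannon, A. Marrakchi and N. Ozawa \cite[Appendix A]{BMO}. The latter rests on a theorem of Haagerup \cite{Ha3}, related to work of G. Pisier \cite{Pi}. Our proof consists of a truncation by spectral projections and the minimax theorem, and it treats all types at once.

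Section 2 collects the standard facts that we need. Sections 3 and 4 prove Theorems A and B, and are independent of each other. No result of the papers on the HAP cited above is used. Borrowed ideas are listed in Remarks \ref{rem:A} and \ref{rem:B}.

\section{Definition}

Let $(M,H,J,P)$ be a standard form. Thus $JMJ=M'$, and $P$ is a self-dual cone which is fixed pointwise by $J$ and preserved by $aJaJ$ for $a\in M$. The real Hilbert space $\Hsa=\{\eta\mid J\eta=\eta\}$ is ordered by $P$, and $[\alpha,\beta]$ denotes an order interval. By self-duality,
\begin{equation}\label{eq:mono}
0\leq\alpha\leq\beta
\quad\Longrightarrow\quad
\|\alpha\|^2\leq\ip{\alpha,\beta}\leq\|\beta\|^2 .
\end{equation}
We write $\omega_\eta(x)=\ip{x\eta,\eta}$. The following facts are classical. See \cite{Ar,Co,Ha1} for (S1) and (S2), \cite{MT,SW} for (S3), and \cite{Ta} for (S4).

\begin{itemize}
\item[(S1)] Each $\eta\in\Hsa$ is a difference $\eta_+-\eta_-$ of orthogonal vectors in $P$. Their supports in $M$ are orthogonal, so $p\eta=JpJ\eta=\eta_+$ for some projection $p\in M$.

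\item[(S2)] Each $\vph\in M_*^+$ equals $\omega_{\xi_\vph}$ for a unique $\xi_\vph\in P$. Let $p$ be the support of $\vph$ and put $q_\vph:=pJpJ$. Then $\xi_\vph$ is cyclic and separating for $pMp$ acting on $q_\vph H$, with modular conjugation $J|_{q_\vph H}$. If $\Delta_\vph$ is its modular operator and
\[
\Theta_\vph(x):=\Delta_\vph^{1/4}pxp\,\xi_\vph\quad\text{for }x\in M,
\]
then $\Theta_\vph(M)$ is dense in $q_\vph H$, and $\Theta_\vph(M^+)$ is dense in $q_\vph P$.

\item[(S3)] The algebra $M\otimes\Mk$ is in standard form on $H\otimes\Mk=H\otimes L^2(\Mk,\tr_k)$, with conjugation $J\otimes J_{\tr_k}$ and cone
\[
P^{(k)}=\Big\{[\eta_{ij}]\ \Big|\ \sum_{i,j}x_iJx_jJ\eta_{ij}\in P\text{ for all }x_1,\dots,x_k\in M\Big\}.
\]

\item[(S4)] If $B$ is a von Neumann algebra on $H$, and a functional $\rho$ on $B$ satisfies $0\leq\rho\leq\omega_\eta|_B$, then $\rho=\omega_{b\eta}|_B$ for some $b\in B'$ with $0\leq b\leq1$.
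\end{itemize}

The functional $\vph\otimes\tr_k$ is represented by $\xi_\vph\otimes1\in P^{(k)}$, so $\Theta_{\vph\otimes\tr_k}=\Theta_\vph\otimes\id$. Hence (S2) gives
\begin{equation}\label{eq:cone}
\overline{(\Theta_\vph\otimes\id)\big((M\otimes\Mk)^+\big)}=(q_\vph\otimes1)P^{(k)}\subset P^{(k)} .
\end{equation}

\begin{definition}[\cite{OT1}]
A bounded operator $T$ between two standard Hilbert spaces is \emph{completely positive} (c.p.) if $T\otimes1$ maps the cone $P^{(k)}$ of the first into that of the second for every $k$. We write c.c.p.\ for contractive and c.p. The algebra $M$ has the \emph{HAP} if some net of compact c.c.p.\ operators on $H$ converges strongly to $1$.
\end{definition}

The c.p.\ operators form a weakly closed convex cone. Products of c.p.\ operators are c.p., and so are adjoints, by self-duality. Each $aJaJ$ with $a\in M$ is c.p.\ by (S3). For $\delta\in P$, the rank one operator $\ip{\,\cdot\,,\delta}\delta$ is c.p. Indeed, its amplification is $GG^*$ with $G(m):=\delta\otimes m$, and $G\Mk^+\subset P^{(k)}$ by \eqref{eq:cone} for $\omega_\delta$.

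We will also use that a convex set of operators has the same weak and strong closures, and that contractions converging weakly to $1$ converge strongly.

\section{$\sigma$-finite von Neumann algebras}

In this section $\vph$ is a faithful normal state on $M$. We write $\xi$, $\Delta$ and $\Theta$ for $\xi_\vph$, $\Delta_\vph$ and $\Theta_\vph$.

\subsection{Order intervals}

The next two lemmas are well known; the first is from \cite{Co}. We include their proofs.

\begin{lemma}\label{lem:order}
The map $\Theta$ is injective, $\Theta^{-1}(P)=M^+$, and $\Theta([0,1])=[0,\xi]$. On each closed ball of $M$, it is a homeomorphism onto its image for the ultraweak and weak topologies.
\end{lemma}

\begin{proof}
Injectivity is clear. For $x,y\in M$ we have
\[
\ip{\Theta(x),\Theta(y)}=\ip{x\xi,Jy^*\xi}=\ip{JyJx\xi,\xi}.
\]
If $\Theta(y)\in P$, then taking $x=a^*a$ gives $\ip{JyJa\xi,a\xi}\geq0$ for all $a\in M$, so $y\geq0$. If $\eta\in[0,\xi]$, then the functional $\ip{\Theta(\cdot),\eta}$ lies between $0$ and $\vph$. By (S4) it equals $\ip{\Theta(\cdot),\Theta(y)}$ with $y=Jb^2J\in[0,1]$, so $\eta=\Theta(y)$.

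Finally, $\|\Theta(x)\|\leq\|x\|$, and $\ip{\Theta(x),\eta}=\ip{x\xi,\Delta^{1/4}\eta}$ for a dense set of vectors $\eta$. Thus $\Theta$ is continuous on closed balls, which are compact.
\end{proof}

In particular, $[0,\xi]$ spans a dense subspace of $H$. Applying the lemma to $\vph\otimes\tr_k$ and using \eqref{eq:cone}, we see the following for a bounded operator $T$ on $H$ and a linear map $\Phi$ on $M$:
\begin{equation}\label{eq:cp}
\text{if $T\Theta=\Theta\Phi$, then $T$ is c.p.\ if and only if $\Phi$ is c.p.}
\end{equation}

\begin{lemma}\label{lem:norm}
If a bounded self-adjoint operator $T$ satisfies $TP\subset P$ and $T\xi=\xi$, then $\|T\|\leq1$.
\end{lemma}

\begin{proof}
For $\eta\in[0,\xi]$, all the vectors $T^m\eta$ lie in $[0,\xi]$, which is bounded by \eqref{eq:mono}. So the spectral measure of $\eta$ is carried by $[-1,1]$. These vectors $\eta$ are total in $H$.
\end{proof}

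\subsection{Construction of completely positive maps}

Let $\cV$ be the weakly closed convex hull of
\[
\{aJaJ\mid a\in M,\ 0\leq a\leq1\}.
\]
It is weakly compact. Each $V\in\cV$ is c.p., and $0\leq V\leq1$ as a Hilbert space operator.

\begin{lemma}\label{lem:RN}
If $0\leq\alpha\leq\zeta$ in $\Hsa$, then $V\zeta=\alpha$ for some $V\in\cV$.
\end{lemma}

\begin{proof}
The set $\cV\zeta$ is closed, so we may replace $\alpha$ by $\alpha+t(\zeta-\alpha)$ with $t>0$ small. Thus we may assume that $\zeta-\alpha\leq2c\alpha$ for some $c>0$. The set
\[
L:=\{(h+JhJ)\alpha\mid h\in M,\ 0\leq h\leq c\}\subset\Hsa
\]
is convex and weakly compact. For $\eta\in\Hsa$ and $p$ as in (S1),
\[
\ip{\zeta-\alpha,\eta}\leq\ip{\zeta-\alpha,\eta_+}\leq2c\ip{\alpha,\eta_+}=\ip{(cp+cJpJ)\alpha,\eta}.
\]
So no $\eta$ separates $\zeta-\alpha$ from $L$, and $\zeta=(1+h+JhJ)\alpha$ for some $h\in M^+$. Take
\[
V:=(1+h+JhJ)^{-1}=\int_0^\infty e^{-sh}Je^{-sh}J\,e^{-s}ds\in\cV.\qedhere
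\]
\end{proof}

\begin{lemma}\label{lem:conv}
If $V_n\in\cV$ and $V_n\xi\to\xi$, then $V_n\to1$ strongly.
\end{lemma}

\begin{proof}
Suppose $\eta=x\xi=x'\xi$ with $x\in M$ and $x'\in M'$. Such vectors are dense, since $x$ may be any entire element for the modular group. For $V=aJaJ$ with $0\leq a\leq1$, the operator $1-V$ dominates each of $1-a$ and $1-JaJ$, and is dominated by their sum. Hence
\begin{align*}
\ip{(1-V)\eta,\eta}
&\leq\ip{(1-a)x'\xi,x'\xi}+\ip{(1-JaJ)x\xi,x\xi}\\
&\leq(\|x'\|^2+\|x\|^2)\ip{(1-V)\xi,\xi}.
\end{align*}
The resulting inequality is affine in $V$, so it holds on $\cV$. Since $0\leq1-V_n\leq1$, the lemma follows.
\end{proof}

The following theorem contains Theorem A and \cite[Theorem 4.9]{OT1}.

\begin{theorem}\label{thm:A}
The following statements are equivalent:
\begin{enumerate}
\item $M$ has the HAP;
\item Some net of compact c.p.\ operators on $H$, not necessarily bounded, converges weakly to $1$;
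\item There are normal c.c.p.\ maps $\Phi_n$ on $M$ and compact contractions $T_n$ on $H$ such that $T_n\Theta=\Theta\Phi_n$ and $\Phi_n\to\id_M$ point-ultraweakly;
\item The same as {\rm(3)}, where in addition $\Phi_n(1)=1$, $\vph\circ\Phi_n=\vph$, each $T_n$ is self-adjoint and c.p., and $T_n\to1$ strongly.
\end{enumerate}
\end{theorem}

\begin{proof}
(4)$\Rightarrow$(3) and (1)$\Rightarrow$(2) are clear.

(3)$\Rightarrow$(1). The contractions $T_n$ are c.p.\ by \eqref{eq:cp}. By Lemma \ref{lem:order} they converge weakly to $1$ on $\Theta(M)$, hence strongly on $H$.

(2)$\Rightarrow$(4). Taking real parts and convex combinations, we get self-adjoint compact c.p.\ operators $S_n$ converging strongly to $1$. Put
\[
\zeta_n:=\xi+(S_n\xi-\xi)_+ .
\]
Then $\xi\leq\zeta_n$, $S_n\xi\leq\zeta_n$ and $\zeta_n\to\xi$. By Lemma \ref{lem:RN}, choose $V_n\in\cV$ with $V_n\zeta_n=\xi$. Then $V_n\xi\leq\xi$, and therefore
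\[
V_nS_nV_n\xi\leq V_nS_n\xi\leq V_n\zeta_n=\xi .
\]
So $\delta_n:=\xi-V_nS_nV_n\xi$ lies in $[0,\xi]$, and $\|\delta_n\|^2\leq\ip{\xi,\delta_n}$ by \eqref{eq:mono}. Define
\[
T_n\eta:=V_nS_nV_n\eta+\frac{\ip{\eta,\delta_n}}{\ip{\xi,\delta_n}}\,\delta_n
\quad\text{for }\eta\in H,
\]
omitting the last term if $\delta_n=0$. The operator $T_n$ is self-adjoint, compact and c.p., and it fixes $\xi$. By Lemma \ref{lem:norm} it is a contraction.

We check that $T_n\to1$. Since $\|V_n\xi-\xi\|\leq\|\xi-\zeta_n\|$, Lemma \ref{lem:conv} gives $V_n\to1$ strongly. Let $\eta\in[0,\xi]$ and $\eta'\in H$. Then $S_nV_n\eta\in[0,\zeta_n]$, so $\|S_nV_n\eta\|\leq\|\zeta_n\|\to1$. It follows that
\[
\ip{V_nS_nV_n\eta,\eta'}
=\ip{S_nV_n\eta,V_n\eta'-\eta'}+\ip{V_n\eta,S_n\eta'}
\to\ip{\eta,\eta'}.
\]
The case $\eta=\eta'=\xi$ shows that $\ip{\xi,\delta_n}\to0$, so $\|\delta_n\|\to0$. For $\eta\in[0,\xi]$, the last term of $T_n\eta$ has norm at most $\|\delta_n\|$. Thus the contractions $T_n$ converge weakly to $1$ on a total set, and hence strongly on $H$.

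Since $T_n$ preserves $[0,\xi]$, Lemma \ref{lem:order} allows us to define $\Phi_n:=\Theta^{-1}T_n\Theta$. This map is unital, and it is c.p.\ by \eqref{eq:cp}, hence contractive. It preserves $\vph=\ip{\Theta(\cdot),\xi}$ because $T_n^*\xi=\xi$. By the last assertion of Lemma \ref{lem:order}, it is normal and $\Phi_n\to\id_M$ point-ultraweakly.
\end{proof}

\begin{remark}\label{rem:A}
The vector $\zeta_n$, the use of $\Theta^{-1}$, and a rank one correction making the maps unital all occur in \cite[Section 4]{OT1}. For the tracial case, see \cite{Jo}. The separation argument in Lemma \ref{lem:RN} is modeled on Sakai's proof of his linear Radon--Nikodym theorem \cite[\S1.24]{Sa}. The statement of that lemma is a weak form of L. M. Schmitt's Radon--Nikodym theorem for $L^p$-spaces \cite{Sc}, which we do not need. What is added here is the symmetric correction $V_nS_nV_n$.
\end{remark}

\section{Norm one projections}

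In this section $M$ need not be $\sigma$-finite, and states need not be faithful. Subalgebras contain the unit of $M$. Our aim is the following.

\begin{theorem}\label{thm:B}
Let $E$ be a norm one projection from $M$ onto a von Neumann subalgebra $N$. If $M$ has the HAP, then $N$ has the HAP.
\end{theorem}

We will extend a normal state $\vph$ on $N$ to a normal state $\psi$ on $M$ in such a way that $\Theta_\vph(x)\mapsto\Theta_\psi(x)$ is nearly isometric.

\subsection{A variational formula}

For a normal state $\psi$ on $M$, let $K_\psi$ be the Hilbert space obtained from $M$ with the semi-inner product $\ip{x,y}:=\psi(y^*x+xy^*)$. Define an operator $0\leq A_\psi\leq1$ on $K_\psi$ by $\ip{A_\psi x,y}=\psi(y^*x)$. Put $g(t):=\sqrt{t(1-t)}$ for $0\leq t\leq 1$, and
\[
Q_\psi(x):=\inf\{\psi(y^*y+zz^*)\mid y,z\in M,\ y+z=x\}.
\]

\begin{lemma}\label{lem:PW}
For $x\in M$,
\[
Q_\psi(x)=\ip{g(A_\psi)^2x,x}
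\quad\text{and}\quad
\|\Theta_\psi(x)\|^2=\ip{g(A_\psi)x,x}.
\]
\end{lemma}

\begin{proof}
Write $A=A_\psi$. If $y+z=x$, then in $K_\psi$
\begin{align*}
\psi(y^*y+zz^*)&=\ip{Ay,y}+\ip{(1-A)z,z}\\
&=\|y-(1-A)x\|^2+\ip{A(1-A)x,x}.
\end{align*}
This proves the first formula.

If $\psi$ is faithful, then $x\mapsto(1+\Delta_\psi)^{1/2}x\xi_\psi$ extends to a unitary from $K_\psi$ onto $H$. It carries $A$ to $(1+\Delta_\psi)^{-1}$, and hence $g(A)$ to $\Delta_\psi^{1/2}(1+\Delta_\psi)^{-1}$. The second formula follows in this case.

In general, let $p$ be the support of $\psi$. The corner $(1-p)M(1-p)$ is null in $K_\psi$, and the other three corners give mutually orthogonal subspaces reducing $A$. We have $A=1$ on $(1-p)Mp$ and $A=0$ on $pM(1-p)$. Since $g(0)=g(1)=0$, the faithful case for $pMp$ applies.
\end{proof}

The infimum defining $Q_\psi(x)$ is nearly attained on a bounded set which does not depend on $\psi$. This is the key point of the proof.

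\begin{lemma}\label{lem:cut}
Let $x=y+z$ in $M$ with $\|x\|\leq1$, and let $c>0$. Then $x=y_1+z_1$ in $M$, where
\[
\|y_1\|\leq1+c
\quad\text{and}\quad
y_1^*y_1+z_1z_1^*\leq(1+c^{-1})^2(y^*y+zz^*).
\]
\end{lemma}

\begin{proof}
Let $e$ and $f$ be the spectral projections of $|y|$ and $|z^*|$ for the interval $[0,c]$. Put
\[
y_1:=x(1-e)+fye,\qquad z_1:=(1-f)xe+fze .
\]
Then $y_1+z_1=x$ and $\|y_1\|\leq1+c$. For every $\eta\in H$,
\begin{align*}
\|y_1\eta\|&\leq\|(1-e)\eta\|+\|ye\eta\|\leq(c^{-1}+1)\|y\eta\|,\\
\|z_1^*\eta\|&\leq\|(1-f)\eta\|+\|z^*f\eta\|\leq(c^{-1}+1)\|z^*\eta\|.\qedhere
\end{align*}
\end{proof}

\subsection{Extension of normal states}

Fix a normal state $\vph$ on $N$, and let $\cE$ be the convex set of its normal state extensions to $M$. The objects $K_\vph$, $A_\vph$, $Q_\vph$, $\Theta_\vph$ and $q_\vph$ are formed with respect to $N$, whose standard Hilbert space is denoted by $H_N$. Clearly $Q_\psi(x)\leq Q_\vph(x)$ for $\psi\in\cE$ and $x\in N$.

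\begin{lemma}\label{lem:ext}
The state $\vph\circ E$ lies in the weak$^*$ closure of $\cE$.
\end{lemma}

\begin{proof}
Take normal states $\rho_i$ on $M$ converging weak$^*$ to $\vph\circ E$. Then $\rho_i|_N\to\vph$ weakly in $N_*$. After taking convex combinations, we may assume that $\varepsilon_i:=\|\rho_i|_N-\vph\|\to0$.

Add to $\rho_i$ a normal positive extension of $(\vph-\rho_i|_N)_+$, and write the sum as $\omega_{\eta_i}$ with $\eta_i\in H$. Then $\|\omega_{\eta_i}-\rho_i\|\leq\varepsilon_i$ and $\vph\leq\omega_{\eta_i}|_N$. By (S4), there is $b_i\in N'$ with $0\leq b_i\leq1$ and $\omega_{b_i\eta_i}\in\cE$. Since
\[
\|\eta_i-b_i\eta_i\|^2\leq\ip{(1-b_i^2)\eta_i,\eta_i}=\|\eta_i\|^2-1\leq\varepsilon_i,
\]
these states also converge weak$^*$ to $\vph\circ E$.
\end{proof}

We use the minimax theorem in the following form \cite{Fa}. Let $X$ be a convex set and $Y$ a compact convex set. If a real function $G$ on $X\times Y$ is concave on $X$, and convex and lower semicontinuous on $Y$, then $\sup_X\min_YG=\min_Y\sup_XG$.

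\begin{lemma}\label{lem:minimax}
There is a net $\psi_i\in\cE$ such that $Q_{\psi_i}(x)\to Q_\vph(x)$ for all $x\in N$.
\end{lemma}

\begin{proof}
Let $F$ be a finite subset of the unit ball of $N$, and let $c>0$. Let $Y$ be the ultraweakly compact convex set of families $y=(y_x)_{x\in F}$ in $M$ with $\|y_x\|\leq1+c$. For a state $\psi$ on $M$, put
\[
G(\psi,y):=\sum_{x\in F}\psi\big(y_x^*y_x+(x-y_x)(x-y_x)^*\big).
\]
This is affine in $\psi$. For normal $\psi$, it is convex and lower semicontinuous in $y$.

By Tomiyama's theorem \cite{Ta}, $E$ satisfies the Schwarz inequality $E(w)^*E(w)\leq E(w^*w)$. Since $E(y_x)+E(x-y_x)=x$, we get $G(\vph\circ E,y)\geq\sum_{x\in F}Q_\vph(x)$. Now Lemma \ref{lem:cut}, the minimax theorem and Lemma \ref{lem:ext} give, in this order,
\begin{align*}
(1+c^{-1})^2\sup_{\psi\in\cE}\sum_{x\in F}Q_\psi(x)
&\geq\sup_{\psi\in\cE}\min_{y\in Y}G(\psi,y)
=\min_{y\in Y}\sup_{\psi\in\cE}G(\psi,y)\\
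&\geq\inf_{y\in Y}G(\vph\circ E,y)
\geq\sum_{x\in F}Q_\vph(x).
\end{align*}
Let $c\to\infty$. We find that a single $\psi\in\cE$ makes all the non-negative numbers $Q_\vph(x)-Q_\psi(x)$, $x\in F$, as small as we wish.
\end{proof}

\begin{proposition}\label{prop:R}
There is a net of c.c.p.\ operators $R_i\colon H_N\to H$ such that $R_i^*R_i\to q_\vph$ weakly.
\end{proposition}

\begin{proof}
Take $\psi_i$ as in Lemma \ref{lem:minimax}, and write $A_i=A_{\psi_i}$ and $A=A_\vph$. The inclusion $N\subset M$ induces isometries $W_i\colon K_\vph\to K_{\psi_i}$ with $W_i^*A_iW_i=A$. Hence
\[
\big(W_i^*g(A_i)W_i\big)^2\leq W_i^*g(A_i)^2W_i=A-W_i^*A_i^2W_i\leq A-A^2 .
\]
The square root is operator monotone, so $W_i^*g(A_i)W_i\leq g(A)$. By Lemma \ref{lem:PW}, the formula
\[
R_i\Theta_\vph(x):=\Theta_{\psi_i}(x)\quad\text{for }x\in N
\]
defines a contraction on $q_\vph H_N$. Extend it by zero on $(1-q_\vph)H_N$. It is c.p.\ by \eqref{eq:cone}, applied to $\vph$ and to $\psi_i$.

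For $x\in N$, Lemma \ref{lem:PW} and $W_i^*A_iW_i=A$ give
\[
\|(A_iW_i-W_iA)x\|^2=\|A_iW_ix\|^2-\|Ax\|^2=Q_\vph(x)-Q_{\psi_i}(x)\to0 .
\]
By uniform boundedness, $\|(A_iW_i-W_iA)v\|\to0$ for every $v\in K_\vph$. By induction, the same holds with $A_i^m$ and $A^m$ in place of $A_i$ and $A$. By polynomial approximation, it holds with $g(A_i)$ and $g(A)$. So Lemma \ref{lem:PW} yields $\|\Theta_{\psi_i}(x)\|\to\|\Theta_\vph(x)\|$ for $x\in N$. Hence $\|R_i\eta\|\to\|q_\vph\eta\|$ for all $\eta\in H_N$, and polarization finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal{C}$ be the weak closure of the convex set of compact c.c.p.\ operators on $H_N$. Let $T_n$ be compact c.c.p.\ operators on $H$ converging strongly to $1$. For each $i$ we have $R_i^*T_nR_i\to R_i^*R_i$, so $R_i^*R_i\in\mathcal{C}$. By Proposition \ref{prop:R}, $q_\vph\in\mathcal{C}$ for every normal state $\vph$ on $N$.

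The supports of these states form an upward directed family with supremum $1$. Along this family, $q_\vph\to1$ strongly. Thus $1\in\mathcal{C}$, and by convexity $N$ has the HAP.
\end{proof}

\begin{remark}\label{rem:B}
Compressing $T_n$ by nearly isometric c.p.\ operators is the scheme of \cite[Section 5]{OT1}. The operator $A_\psi$ and Lemma \ref{lem:PW} come from the functional calculus for forms of Pusz and Woronowicz \cite{PW}. Decompositions into a row part and a column part are used to study projections onto subalgebras in \cite{Pi}, and self-polar forms such as $\ip{\Theta_\psi(x),\Theta_\psi(y)}$ are used for this purpose in \cite{Ha3,BMO}. Proposition \ref{prop:R} is close in content to the weak containment theorem of \cite{BMO}. What is added here is its direct proof through Lemmas \ref{lem:cut} and \ref{lem:minimax}.
\end{remark}

\end{document}
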